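# A short proof of the sharp FRS threshold for off-diagonal Gram maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie recently determined when the map recording the pairwise inner products of $h$ vectors in dimension $M$ is flat with reduced fibers of rational singularities (FRS). That proof uses weighted matrix counts over finite rings, Gauss sums, Fourier inversion, Lang–Weil, and a transfer from finite fields to characteristic zero. We replace these steps by one elementary induction over an algebraically closed field, which either passes to the orthogonal complement of a vector or divides the quadratic form by $t$. The same induction gives Xie's formula for the log canonical threshold and Xie's theorem on coefficient fibers over $\mathbb Z[1/2]$.

## 1. Introduction

Fix $M\ge1$ and $h\ge2$, and put
$$
e=\binom h2,\qquad F(h)=\max_{2\le r\le h}\Big(2h-r+1-\frac{2h}{r}\Big).
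$$
For a simple graph $G$ on $\{1,\dots,h\}$, let
$$
\Phi_G:(\mathbb A^M)^h\to\mathbb A^{|E(G)|},\qquad (v_1,\dots,v_h)\mapsto(\langle v_i,v_j\rangle)_{ij\in E(G)},
$$
where $\langle\ ,\ \rangle$ is the standard symmetric form. Write $\Phi$ for the map of the complete graph, $X$ for its scheme-theoretic zero fiber, and $I$ for the ideal of $X$. Let $\Phi_G^{[L]}$ be the map induced by $\Phi_G$ on coefficients when the entries of the $v_i$ are polynomials modulo $t^L$.

A morphism of smooth varieties in characteristic zero is *FRS* if it is flat and its geometric fibers are reduced with rational singularities. The main theorem of Xie [X] is the following.

**Theorem A** ([X, Theorem 1.1]). *Over an algebraically closed field of characteristic zero, the following are equivalent:*

1. *$M>F(h)$;*
2. *$\Phi$ is FRS;*
3. *$X$ has rational singularities.*

*In this range, for every graph $G$, the map $\Phi_G$ is FRS and all its fibers are integral complete intersections. Thus $M>F(h)$ is also the sharp condition uniform over graphs on $h$ vertices.*

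It has two companions.

**Theorem B** ([X, Theorem 1.2]). *Over $\mathbb C$, both globally and at the origin,*
$$
\operatorname{lct}(I)=\min\Big\{e,\ \min_{0\le k\le h-2}\Big(\binom{k+1}2+\frac{M(h-k)}2\Big)\Big\}.
$$

**Theorem C** ([X, Theorem 1.3]). *If $M>F(h)$, then for all $G$ and $L\ge1$ the morphism $\Phi_G^{[L]}$ over $\mathbb Z[1/2]$ is faithfully flat. Its fibers are geometrically integral complete intersections of dimension $L(Mh-|E(G)|)$.*

### Previous work

Tolosa Villarreal's results [TV] give rational singularities of $X$ for $M\ge3h-4$. Casabella and Sammartano [CS] determined when $X$ is a complete intersection and when it is integral, and asked whether integrality implies rational singularities. Xie [X] found the exact threshold, and gave what is to my knowledge the only previous proof.

That proof first bounds weighted sums over symmetric matrices, and over symmetric matrices with zero diagonal, with entries in finite local rings [X, §2]. Gauss sums and Fourier inversion turn these bounds into point counts [X, §3]. Lang–Weil and constructibility over $\mathbb Z[1/2]$ turn the counts into statements about jet schemes [X, §4], to which Mustață's theorems apply.

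### What is new

The three theorems are Xie's. The contribution here is a shorter and more elementary proof of all three.

The new ingredient is Proposition 1, a codimension bound for orthogonal tuples in an *arbitrary, possibly degenerate* quadratic module over $K[t]/(t^L)$. Allowing degenerate forms makes a direct induction possible, and the proof needs only linear algebra and dimensions of fibers. It works over every algebraically closed field of characteristic not two, so there is no point counting and no transfer between characteristics. For sharpness, one family of first jets replaces the separate arguments for even and odd $M$ in [X].

The use of jet schemes, and of isotropic frames as the obstruction, follows [X]. For $L=1$, stratification by anisotropic vectors appears in [CS], as does the deduction of the graph case by deformation. Dividing a form by the uniformizer is a classical device for computing local densities; see for example [H]. The quantitative counting and density estimates of [X, §3] are neither used nor reproved.

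### Results used

Apart from standard commutative algebra, we use two general theorems of Mustață, both also used in [X]. Let $J_L(Y)$ denote the jet scheme whose points are the $K[t]/(t^L)$-points of $Y$.

**(M1)** [M1, Theorem 0.1]. An integral local complete intersection $Y$ over an algebraically closed field of characteristic zero has rational singularities if and only if every $J_L(Y)$ is irreducible.

**(M2)** [M2, Corollary 0.2]. For a closed subscheme $Y\subset\mathbb A^n_{\mathbb C}$,
$$
\operatorname{lct}(\mathbb A^n,Y)=\inf_{L\ge1}\frac1L\operatorname{codim}\big(J_L(Y),\mathbb A^{nL}\big).
$$

Theorem A needs only (M1).

## 2. The codimension bound

Let $K$ be algebraically closed of characteristic not two, and let $R=R_L=K[t]/(t^L)$ with $L\ge1$. Write $\operatorname{ord}$ for the $t$-adic order, with $\operatorname{ord}0=L$. We regard finite $R$-modules as affine spaces over $K$. All dimensions are over $K$, and the empty set has infinite codimension.

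Let $W$ be a finite free $R$-module with a symmetric bilinear form, possibly degenerate. Call $\langle v,v\rangle$ the *norm* of $v$. Since $2$ is invertible, $W$ has an orthogonal basis. The orders of the norms $\lambda_c$ of the basis vectors are the Smith invariants of the Gram matrix. Hence the numbers
$$
m_s=m_s(W)=\#\{c:\operatorname{ord}\lambda_c<s\}\qquad(1\le s\le L)
$$
do not depend on the basis, and they are additive in orthogonal sums.

For integers $m$ and $n\ge0$, put $g(m,n)=\min_{0\le r\le n}g_r(m,n)$, where $r$ is an integer and
$$
g_r(m,n)=n+\frac r2\,(m-2n+r-1)=\binom{n-r+1}2+\frac{mr}2-\binom n2. \tag{1}
$$
Then $g(m,0)=0$, and
$$
g(m,n)\le 1+g(m-2,n-1)\qquad(n\ge1), \tag{2}
$$
$$
\binom n2+g(m,n)\le \frac{mn}2, \tag{3}
$$
$$
g(m,n)\le \frac{jn}2+g(m-j,n)\qquad(j\ge0). \tag{4}
$$
Indeed, (2) follows from $g_r(m,n)=1+g_r(m-2,n-1)$, and (3) follows by taking $r=n$. Inequality (4) holds because the coefficient of $m$ in $g_r$ is at most $n/2$.

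**Proposition 1.** *Let $h\ge0$ and $a=(a_1,\dots,a_h)\in\{0,\dots,L\}^h$. Let $S(W,a)\subset W^h$ be the locally closed set of pairwise orthogonal tuples with $\operatorname{ord}\langle v_i,v_i\rangle=a_i$ for all $i$. Put $p_s=\#\{i:a_i<s\}$. Then*
$$
\operatorname{codim}S(W,a)\ \ge\ \sum_{s=1}^L\beta_s,\qquad\text{where}\quad \beta_s=\binom h2+g(m_s-p_s,\,h-p_s).
$$

*Proof.* Induct on $h+L$. For $h=0$ both sides vanish, so let $h\ge1$.

Call $v\in W$ *unimodular* if $\langle v,W\rangle=R$. The set $S(W,a)$ is the union of the subsets $S_i$ where $v_i$ is unimodular, for $1\le i\le h$, and the subset $S_0$ where no $v_i$ is. By symmetry it suffices to treat $S_h$ and $S_0$. In each case we reduce to a smaller problem $(W',a')$, whose invariants we write as $m_s',p_s',\beta_s'$.

**Case 1: $v=v_h$ is unimodular. Pass to $v^\perp$.**

The norm map $W\to R$ has surjective differential $2\langle v,\cdot\rangle$ at every unimodular vector $v$. So the unimodular vectors whose norm has order $a_h$ form a set of codimension at least $a_h$.

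Fix such a $v$. Then $W'=v^\perp$ is free, of codimension $L$ in $W$. The other vectors range over $S(W',a')$, where $a'=(a_1,\dots,a_{h-1})$. We claim that
$$
(m_s',p_s')=\begin{cases}(m_s-2,\ p_s)&\text{if } s\le a_h,\\ (m_s-1,\ p_s-1)&\text{if } s>a_h.\end{cases} \tag{5}
$$

Only the value of $m_s'$ needs proof. If $a_h=0$, it follows from $W=Rv\perp W'$. Otherwise $q=\langle v,v\rangle$ is a nonunit. Choose $w$ with $\langle v,w\rangle=1$. The Gram determinant $u=q\langle w,w\rangle-1$ of $P=Rv+Rw$ is a unit, so
$$
W=P\perp P^\perp,\qquad W'=R(v-qw)\perp P^\perp .
$$
Here $m_s(P)=2$ for every $s$, and $v-qw$ has norm $qu$, of order $a_h$. This proves (5).

In particular, the $\beta_s'$ do not depend on $v$. By (5) and (2),
$$
\beta_s\le 1+(h-1)+\beta_s'\quad(s\le a_h),\qquad \beta_s=(h-1)+\beta_s'\quad(s>a_h).
$$
Projecting to $v_h$ and applying the induction hypothesis to the fibers gives
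$$
\operatorname{codim}S_h\ \ge\ a_h+(h-1)L+\sum_{s=1}^L\beta_s'\ \ge\ \sum_{s=1}^L\beta_s .
$$

**Case 2: no $v_i$ is unimodular. Divide by $t$.**

We may assume $S_0\ne\emptyset$. Then every $a_i\ge1$, so $p_1=0$, and (3) gives
$$
\beta_1\le m_1h/2. \tag{6}
$$
Fix an orthogonal basis of $W$. Let $\iota:W\to W$ be the linear map that multiplies the $m_1$ basis vectors of unit norm by $t$ and fixes the others. Its image is exactly the set of non-unimodular vectors, and has codimension $m_1$. Thus $\operatorname{codim}S_0\ge m_1h$. By (6), this settles the case $L=1$.

Let $L\ge2$. Give $W'=W/t^{L-1}W$ the diagonal form over $R_{L-1}$ whose entries are $t\lambda_c$ when $\lambda_c$ is a unit, and $\lambda_c/t$ otherwise. For $x,y\in W$ with images $\bar x,\bar y\in W'$,
$$
\langle\iota x,\iota y\rangle=t\,\langle\bar x,\bar y\rangle',
$$
where multiplication by $t$ embeds $R_{L-1}$ in $R_L$. Hence, with $a_i'=a_i-1$, we have $(\iota x_i)_i\in S_0$ if and only if $(\bar x_i)_i\in S(W',a')$. Taking preimages under a surjective linear map preserves codimension, so
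$$
\operatorname{codim}S_0=m_1h+\operatorname{codim}S(W',a').
$$

We have $p_s'=p_{s+1}$ for all $s$, while $m_1'=m_2-m_1$ and $m_s'=m_{s+1}$ for $s\ge2$. Therefore $\beta_{s+1}=\beta_s'$ for $s\ge2$, and (4) gives
$$
\beta_2\le m_1h/2+\beta_1'.
$$
Together with (6) and the induction hypothesis, this yields
$$
\operatorname{codim}S_0\ \ge\ m_1h+\sum_{s=1}^{L-1}\beta_s'\ \ge\ \sum_{s=1}^L\beta_s. \qquad\blacksquare
$$

## 3. Jets of the zero fiber

Return to $h\ge2$ and the standard form on $R^M$. Then $J_L=J_L(X)$ is the scheme of pairwise orthogonal tuples in $(R^M)^h=\mathbb A^{LMh}$, and codimensions are taken in this space. The scheme $J_L$ contains the origin and is cut out by $Le$ quadratic forms. So each of its components has codimension at most $Le$.

Put
$$
\varepsilon=\min_{2\le r\le h}g_r(M,h).
$$
The first expression in (1) gives $g_r(M,h)=\frac r2\big(M-(2h-r+1-\frac{2h}r)\big)$. Thus
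$$
\varepsilon>0\iff M>F(h).
$$
The second expression in (1), with $k=h-r$, gives
$$
e+\varepsilon=\min_{0\le k\le h-2}\tau(k),\qquad \tau(k)=\binom{k+1}2+\frac{M(h-k)}2. \tag{7}
$$

**Proposition 2.** *Let $U_L\subset J_L$ be the open subscheme where all the norms $\langle v_i,v_i\rangle$ are units.*

*(a) If $U_L$ is nonempty, it is smooth and irreducible of codimension $Le$.*

*(b) We have $\operatorname{codim}J_L\ge L\min\{e,e+\varepsilon\}$. If $\varepsilon>0$, then $\operatorname{codim}(J_L\setminus U_L)>Le$.*

*(c) We have $\operatorname{codim}(J_2\setminus U_2)\le2(e+\varepsilon)$.*

*Proof.* (a) Choose the vectors in order. If $v_1,\dots,v_{j-1}$ are orthogonal with unit norms, then $x\mapsto(\langle v_i,x\rangle)_{i<j}$ maps $R^M$ onto $R^{j-1}$. So the equations on $v_j$ are $L(j-1)$ independent linear equations. Hence $U_L$ is obtained from a point by passing $h$ times to an open subscheme of a vector bundle. Its codimension is $\sum_jL(j-1)=Le$.

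(b) The set $J_L$ is the finite union of the sets $S(R^M,a)$, and $m_s=M$ for every $s$. Proposition 1 gives
$$
\operatorname{codim}S(R^M,a)\ge Le+\sum_{s=1}^L g(M-p_s,h-p_s). \tag{8}
$$
A summand with $p_s=h$ is zero. For $0\le p<h$ and $0\le r\le h-p$, we have
$$
g_r(M-p,h-p)=g_r(M,h)+\frac{p(r-2)}2 .
$$
For $r\ge2$ this is at least $\varepsilon$. For $r=0$ it equals $h-p\ge1$. For $r=1$ it equals
$$
\frac{M-p}2\ \ge\ \frac{M-h+1}2=\frac{g_h(M,h)}h\ \ge\ \frac\varepsilon h .
$$
So every summand in (8) is at least $\min\{0,\varepsilon\}$. If $\varepsilon>0$, the summands with $p_s<h$ are positive. Since $p_1<h$ outside $U_L$, both claims follow.

(c) Take $L=2$ and $k=\min\{h,\lfloor M/2\rfloor\}$. Since $\tau(j)-\tau(j-1)=j-M/2$, this $k$ minimizes $\tau$ on $\{0,\dots,h\}$. By (7), $\tau(k)\le e+\varepsilon$.

Consider the tuples $v_1,\dots,v_k\in R^M$ that are independent modulo $t$ and satisfy $\langle v_i,v_j\rangle=0$ for all $i\le j$. Such tuples exist because $2k\le M$. They are cut out in an open set by $k(k+1)$ equations over $K$, so they have codimension at most $k(k+1)$.

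The span $N$ of such a tuple is a free summand of rank $k$, and $N^\perp$ is free of rank $M-k$. The submodule $\Lambda=N+tN^\perp$ is totally isotropic, because $t^2=0$. Its image modulo $t$ has dimension $k$, and the kernel of this reduction contains $tN^\perp$, of dimension $M-k$. So $\Lambda$ has codimension at most $M$ in the $2M$-dimensional space $R^M$.

Every choice of $v_{k+1},\dots,v_h\in\Lambda$ gives a point of $J_2\setminus U_2$. Hence
$$
\operatorname{codim}(J_2\setminus U_2)\le k(k+1)+M(h-k)=2\tau(k)\le2(e+\varepsilon).\qquad\blacksquare
$$

## 4. Proofs of the theorems

The following standard consequence of homogeneity handles all graphs and all fibers at once.

**Lemma 3.** *Suppose that quadratic forms $f_1,\dots,f_n$ in a polynomial ring $K[x]$ generate a prime ideal of height $n$. Then for $j\le n$ and $c_1,\dots,c_j\in K$, the ideal $(f_1-c_1,\dots,f_j-c_j)$ is prime of height $j$.*

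*Proof.* In $K[x,z]$, the forms
$$
f_1-c_1z^2,\ \dots,\ f_j-c_jz^2,\ z,\ f_{j+1},\ \dots,\ f_n
$$
generate a prime ideal of height $n+1$. They therefore form a regular sequence.

Suppose $A$ is an $\mathbb N$-graded ring, $f$ is a homogeneous nonzerodivisor of positive degree, and $A/(f)$ is a domain. Then $A$ is a domain: every nonzero element has the form $f^ib$ with $b\notin(f)$, and a product of two such elements is nonzero.

Apply this repeatedly, deleting terms of the sequence from the right. We find that $A=K[x,z]/(f_i-c_iz^2:i\le j)$ is a domain in which $z\ne0$. So $K[x]/(f_i-c_i:i\le j)$, which is the degree-zero part of $A[1/z]$, is a domain of dimension $\dim A-1=\dim K[x]-j$. $\blacksquare$

### Proof of Theorem C

Let $M>F(h)$, so that $\varepsilon>0$. Every component of $J_L$ has codimension at most $Le$, so $U_L$ is dense by Proposition 2(b). By Proposition 2(a), $J_L$ is then irreducible, generically reduced, and of codimension $Le$. It is a complete intersection, hence has no embedded components, hence is reduced.

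Thus the $Le$ quadratic forms defining $J_L$ generate a prime ideal of height $Le$. By Lemma 3, the fiber of $\Phi_G^{[L]}$ over any $K$-point is an integral complete intersection of codimension $L|E(G)|$. Since $K$ is an arbitrary algebraically closed field of characteristic not two, this covers every geometric fiber over $\mathbb Z[1/2]$. In particular, the morphism is surjective.

Over a field, a morphism of affine spaces whose fibers have the expected dimension is flat, by miracle flatness [S, Tag 00R4]. The source is flat over $\mathbb Z[1/2]$, so the fiberwise flatness criterion [EGA, 11.3.10] shows that $\Phi_G^{[L]}$ is flat as a morphism over $\mathbb Z[1/2]$. $\blacksquare$

### Proof of Theorem A

Assume $M>F(h)$. By Theorem C, $\Phi_G$ is flat and each geometric fiber $Y$ is an integral complete intersection. Each $J_L(Y)$ is a geometric fiber of $\Phi_G^{[L]}$, so it is irreducible. By (M1), $Y$ has rational singularities. This proves the assertions about all graphs, and in particular that condition 1 implies condition 2.

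Condition 2 implies condition 3 by definition.

Finally, suppose that $X$ has rational singularities. Then $X$ is normal. It is a cone, hence connected, and so it is integral. Each function $\langle v_i,v_i\rangle$ is nonzero on $X$, as one sees by setting the other vectors equal to zero. Therefore $U_1\ne\emptyset$. By Proposition 2(a), $X$ has codimension $e$, so it is a complete intersection.

Now (M1) shows that $J_2$ is irreducible. Its open subset $U_2$ contains the constant jets at points of $U_1$, so it is nonempty and has codimension $2e$. By Proposition 2(c),
$$
2e<\operatorname{codim}(J_2\setminus U_2)\le2(e+\varepsilon).
$$
Hence $\varepsilon>0$, that is, $M>F(h)$. $\blacksquare$

### Proof of Theorem B

Proposition 2(b) and (M2) give $\operatorname{lct}(I)\ge\min\{e,e+\varepsilon\}$. Conversely, $\operatorname{codim}J_1\le e$, and $\operatorname{codim}J_2\le2(e+\varepsilon)$ by Proposition 2(c). So equality holds, and by (7) this is the stated formula.

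The local threshold is lower semicontinuous in the point [M2, Proposition 1.5], and it is invariant under dilations because $I$ is homogeneous. Every dilation orbit has the origin in its closure, so the local threshold is smallest at the origin. $\blacksquare$

## References

[CS] L. Casabella and A. Sammartano, *The variety of orthogonal frames*, arXiv:2512.25058.

[EGA] A. Grothendieck and J. Dieudonné, *Éléments de géométrie algébrique IV, troisième partie*, Publ. Math. IHÉS 28 (1966).

[H] J. Hanke, *Local densities and explicit bounds for representability by a quadratic form*, Duke Math. J. 124 (2004), 351–388.

[M1] M. Mustață, *Jet schemes of locally complete intersection canonical singularities*, Invent. Math. 145 (2001), 397–424; arXiv:math/0008002.

[M2] M. Mustață, *Singularities of pairs via jet schemes*, J. Amer. Math. Soc. 15 (2002), 599–615; arXiv:math/0102201.

[S] The Stacks Project Authors, *The Stacks Project*.

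[TV] E. Tolosa Villarreal, *Normality, factoriality and strong F-regularity of Lovász–Saks–Schrijver rings*, arXiv preprint, 2024.

[X] Y. Xie, *Sharp FRS and singularity thresholds for off-diagonal Gram maps*, arXiv:2610.02585.
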